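# Exact Retrieval Boundary of Non-monotonic Hopfield Networks with State-dependent Synapses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the asynchronous dynamics of $N$ binary neurons with a non-monotonic transfer function, whose Hebbian synapses retain only the patterns with overlap at least $\eta/\sqrt N$. For large $\eta$ we derive equations of state rigorously, with no mean-field or replica assumption. For the stepwise transfer function of width $1<a<2$, the critical load is $\alpha_c\sim(a-1)\sqrt{\pi/8}\,e^{\eta^2/2}/\eta$. Below it a pattern is retrieved with an error that vanishes with the neuronal noise, and above it small errors grow. For $a$ near 2, the earlier mean-field equations allow no overlap above 0.62 at this load. As long as spurious patterns do not stay switched on, no transfer function does better, and monotonic ones fall short by a factor that diverges as the error tends to zero.

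## 1. Introduction

The Hopfield network [1] stores $p=\alpha N$ random patterns in Hebbian couplings, and Amit *et al* [2] found that it retrieves them up to $\alpha_c=0.138$. Morita [3] observed that this limit rises when the output of a neuron is a non-monotonic function of its local field. For analogue neurons Yoshizawa *et al* [4] estimated a capacity of about 0.4, and Shiino and Fukai [5] predicted a super-retrieval phase in which the crosstalk vanishes. Recently Kabashima and Mimura [6] obtained $\alpha_c\simeq0.36$ from dynamical mean-field theory. Binary neurons were treated approximately by Nishimori and Opris [7] and by Tanaka *et al* [8].

Zertuche *et al* [9] raised the capacity in another way, by dropping from the Hebbian sum every pattern whose overlap with the current state is below $\eta/\sqrt N$. Their mean-field capacity grows without bound with $\eta$. Bollé *et al* [10] treated this monotonic model by the replica method and showed that the Gaussian ansatz for the overlaps used in [9] is inconsistent.

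Inoue [11] combined the two mechanisms in an asynchronous binary network. His stepwise transfer function equals $\operatorname{sgn}h$ for $|h|<a$ and $-\operatorname{sgn}h$ for $|h|>a$. A mean-field approximation gave $\alpha_c=0.211$ at $\eta=0$ and about 0.257 at $\eta=0.8$. He left open how the asynchronous dynamics actually behaves, and whether another shape of transfer function is better.

In this paper we treat both questions for large $\eta$. With $\phi$ the standard Gaussian density, the relevant parameter is the reduced load

$$\lambda=2\alpha\eta\,\phi(\eta). \tag{1}$$

We prove that for $1<a<2$ the boundary of retrieval with vanishing error is $\lambda=(a-1)/2$, that is,

$$\alpha_c\sim(a-1)\sqrt{\frac\pi8}\;\frac{e^{\eta^2/2}}{\eta}. \tag{2}$$

The equations of [9, 11] permit an error fraction $\delta$ only when $\lambda\lesssim1/(2\ln(1/\delta))$. With $a$ near 2, (2) exceeds this prediction by the unbounded factor $\ln(1/\delta)$.

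In section 2 we define the network and control its crosstalk. In section 3 we derive the equations of state, and in section 4 we obtain (2) from them. In section 5 we bound the capacity of a general transfer function. Section 6 compares the results with [11] and states their limits.

## 2. State-dependent synapses

Let $\xi^1,\dots,\xi^p$ be independent and uniform on $\{\pm1\}^N$, with $p=\lfloor\alpha N\rfloor$. For a state $\sigma$ put $m_\mu=N^{-1}\sum_i\xi_i^\mu\sigma_i$ and

$$J_{ij}=\frac1N\sum_\mu\xi_i^\mu\xi_j^\mu\,\mathbf 1\{|m_\mu|\ge\eta/\sqrt N\},\qquad h_i=\sum_{j\ne i}J_{ij}\sigma_j. \tag{3}$$

At time intervals $1/N$ a uniformly chosen neuron is set to $\pm1$ with probability $(1\pm f(h_i))/2$. We assume that $f$ is odd, has two bounded derivatives, and satisfies $\sup|f|<1$. The chosen neuron therefore flips with probability $r_i=r(\sigma_ih_i)$, where $r=(1-f)/2$ takes values in $[\rho,1-\rho]$ for some $\rho>0$.

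The target is $\xi^1$, and we write $m=m_1$. The other patterns are called spurious. They are independent of the pair $(\xi^1,\sigma(0))$, and $m(0)\to m_0$.

We fix $f$, $\lambda$ and a time $T$, and let **first $N\to\infty$ and then $\eta\to\infty$**. Both $o(1)$ and "with high probability" (whp) refer to this limit. Constants $C,c>0$ do not depend on $N$ or $\eta$, and $Z$ is a standard Gaussian variable.

From now on $\mu$ runs over the spurious patterns. We write $\langle\cdot\rangle$ for the average over sites, $x\cdot x'=N^{-1}\sum_\mu x_\mu x'_\mu$ and $\|x\|^2=x\cdot x$. Put

$$s_i=\xi_i^1\sigma_i,\qquad b_i^\mu=\xi_i^\mu\sigma_i,\qquad z_\mu=\sqrt N m_\mu,\qquad u_\mu=\sqrt N\,\langle r_i(b_i^\mu-m_\mu)\rangle .$$

The set of *active* patterns is $A=\{\mu:|z_\mu|\ge\eta\}$. The crosstalk of a set $B$ is $v_B=\sum_{\mu\in A\cap B}m_\mu^2$, and $v=v_A$. Then

$$\sigma_ih_i=ms_i+\sum_{\mu\in A}m_\mu b_i^\mu-|A|/N+O(\eta/\sqrt N). \tag{4}$$

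By the *drift* of a function of $\sigma$ we mean $N$ times its expected change in one step. A flip changes $z_\mu$ by $-2b_i^\mu/\sqrt N$. So if $\psi''$ is bounded and uniformly continuous, $N^{-1}\sum_\mu\psi(z_\mu)$ has drift

$$\frac{2\langle r\rangle}{N}\sum_\mu\mathcal L\psi(z_\mu)-2\,\psi'(z)\cdot u+o(1),\qquad \mathcal L\psi=\psi''-z\psi'. \tag{5}$$

At fixed $\eta$ the pattern matrix has norm $O(\sqrt N)$ whp. The one-step changes of the functionals to which we apply (5) thus have mean square $O(N^{-2})$. By Doob's inequality, their increments equal the integrals of their drifts up to $o(1)$, uniformly on $[0,T]$.

### 2.1. Bounds valid in every state

Call $\mu$ *near* if $|z_\mu|\ge\eta-\sqrt\eta$. Let

$$k=N\eta^{-7/4},\qquad n(z)=N^{-1}\#\{\mu:|z_\mu|>z\},\qquad n_0(z)=\alpha P(|Z|>z).$$

For fixed $\sigma$, the number of patterns with $z_\mu$ in a given set is binomial. Chernoff's bound and a sum over the $2^N$ states give the following whp, for all $\sigma$ at once.

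* There are at most $Ne^{2\eta^{3/2}}$ near patterns, since their mean number is at most $Ne^{\eta^{3/2}}$.
* At fixed $\eta$, the largest variation of $n$ over an interval of length $\omega$ tends to zero with $\omega$.
* On $[0,\eta]$,

$$|n-n_0|\le C/\ln\eta+C\eta^{1/4}\sqrt{n_0}. \tag{6}$$

For (6), use a finite grid of values of $z$. Take the Chernoff parameter $\frac14\ln\eta$ where $n_0\le1$, and $n_0^{-1/2}$ elsewhere.

Next let $x$ be supported on at most $2k$ near patterns, or be one of finitely many prescribed functions of the vector $(z_\mu)$. We claim that whp, for all $\sigma$ and all such $x$,

$$\Big\langle\Big(N^{-1/2}\sum_\mu x_\mu(b_i^\mu-m_\mu)\Big)^2\Big\rangle\le C\|x\|^2,\qquad\text{and hence}\qquad |x\cdot u|\le C\|x\|. \tag{7}$$

Fix $\sigma$ and condition on the overlaps. The vectors $b^\mu$ are then independent, and each is uniform given its sum. The coordinates of such a vector are negatively associated [12]: the mean of a product of positive increasing functions of distinct coordinates is at most the product of the means.

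Split a Euclidean unit vector $t\in\mathbb R^N$ into its positive and negative parts. The Cauchy–Schwarz and Hoeffding inequalities give $E\exp[\theta\sum_it_i(b_i^\mu-m_\mu)]\le e^{\theta^2}$. Hence $N^{-1}\sum_{i,\mu}t_ix_\mu(b_i^\mu-m_\mu)$ exceeds $C\|x\|$ with probability at most $e^{-C^2N/4}$. Summing over $\sigma$, over the $e^{O(N\eta^{-1/4})}$ possible supports, and over nets for $t$ and $x$ proves (7).

### 2.2. Size of the crosstalk

Let $\gamma(z)=\phi(\eta)/\phi(z)$, so that $\gamma(z)\le e^{-\eta(\eta-z)/2}$ on $[0,\eta]$. Define $g=\eta^2\gamma^{3/2}$ for $|z|<\eta$ and $g=z^2$ otherwise, and put

$$U=N^{-1}\sum_\mu g(z_\mu)\ge v.$$

Direct integration gives $\int_0^\infty g\phi\le6\eta\phi(\eta)$, so $\alpha Eg(Z)\le6\lambda$.

Let $\psi$ be the even function with $\psi(0)=0$ and $\psi'(z)=\phi(z)^{-1}\int_z^\infty(g-Eg)\phi$. Then $\mathcal L\psi=Eg-g$. We have $0\le\psi'\le6\eta\gamma$ on $[0,\eta]$ and $0\le\psi'\le2z$ beyond, so $\psi'^2\le Cg$. By (5) and (7), the drift of $\Psi=N^{-1}\sum_\mu\psi(z_\mu)$ is at most

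$$C-2\rho U+C\sqrt U\le C'-\rho U.$$

The Gaussian Poincaré inequality, applied to the odd extension of $\psi$, gives $\alpha E\psi^2\le\alpha E\psi'^2\le C$. Since $\psi\ge0$, a fixed state satisfies $P(\Psi\le E\Psi-t)\le e^{-cNt^2}$. So whp $\Psi\ge E\Psi-C$ in every state, while $\Psi=E\Psi+o(1)$ at time zero. Therefore, whp,

$$\int_0^TU\,dt\le C. \tag{8}$$

Call a time *regular* if $U\le\eta^{1/8}$. At regular times $|A|\le k$, and the other times have total length at most $C\eta^{-1/8}$.

### 2.3. Deleting a set of patterns

The next two steps combine the cavity idea [13] with a change of measure on trajectories, as used for spin glasses in [14].

Let $Q$ be the number of spurious patterns that are ever active in $[0,T]$. A pattern has no effect before its first activation. We may therefore compute the probability of activation along the trajectory of the network without that pattern.

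Along a fixed trajectory, $z_\mu(t)-z_\mu(t')$ is subgaussian with variance parameter $4|t-t'|$. By Dudley's inequality [15], its oscillation on an interval of length $h$ exceeds $C\sqrt h(1+x)$ with probability at most $2e^{-x^2}$. Take $h=\eta^{-4}$ and $x=\eta$, and use $P(|z_\mu|\ge\eta-C/\eta)\le Ce^{-\eta^2/2}$ at the endpoints. This gives $EQ\le CN\eta^3$, so $Q\le N\eta^4$ whp.

For a set $B$, let $e^{N\ell_B(t)}$ be the likelihood ratio of the history of updates up to time $t$, in the true network relative to the network with $B$ deleted. Let $r_i^B$ be the flip probabilities of the latter. In one step this ratio is multiplied by a factor with conditional mean

$$1+\big\langle(r_i-r_i^B)^2/[r_i^B(1-r_i^B)]\big\rangle .$$

If $|B|\le2k$, then (4) and (7) bound this mean by $1+C\min(1,v_B+v_B^2)\le e^{C'v_B}$. Thus $\exp(N\ell_B-C'N\int v_B)$ is a supermartingale.

Label the patterns in order of first activation. The supermartingale property persists when $B$ is specified by its labels, because a pattern contributes nothing until it has a label. There are only $e^{Ck\ln\eta}$ sets of at most $2k$ labels below $N\eta^4$. The maximal inequality therefore gives, whp,

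$$\ell_B(t)\le C\int_0^tv_B\,ds+1/\eta\qquad\text{for all }t\le T,\ |B|\le2k. \tag{9}$$

### 2.4. Distribution of the local field

We measure the persistence of spurious patterns by

$$Y(t)=\max_{|B|\le k}\Big[\int_0^tv_B\,ds+\sup_{s\le t}\frac1N\sum_{\mu\in B}(z_\mu(s)^2-\eta^2)_+\Big],\qquad \Delta=(Y+\eta^{-1/4})^{1/2}. \tag{10}$$

Let $q=(1-m)/2$ be the error fraction. Let $s=-1$ with probability $q$ and $s=1$ otherwise, and let $y=v+\sqrt vZ$ be independent of $s$. Define the following functions of $(m,v)$:

$$\begin{gathered}R_\pm=E[r(ms+y);\,s=\pm1],\qquad R=R_++R_-,\qquad S=R_+-R_-,\\ \chi=Er'(ms+y),\qquad K=R+\chi,\qquad G=E[y\,r(ms+y)]=vK.\end{gathered} \tag{11}$$

The last equality is Gaussian integration by parts. Here $R_+$ is the rate at which errors are made, and $R_-$ is the rate at which they are corrected.

We show that whp, for every $t\le T$ and every set $B\supseteq A$ of at most $2k$ near patterns,

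$$\begin{gathered}\langle r\rangle=R+O(\Delta),\qquad\langle sr\rangle=S+O(\Delta),\\ u_\mu=(\chi+O(\Delta))\,z_\mu\mathbf 1_{\mu\in A}+e_\mu\quad(\mu\in B),\qquad\|e\mathbf 1_B\|\le C\Delta .\end{gathered} \tag{12}$$

Fix $t$ and $B$, and run the network with $B$ deleted. Then $(\xi^1,\sigma(t))$ is independent of the patterns in $B$. The probabilities that all of $B$ is near, summed over $|B|\le2k$, total at most

$$\sum_{j\le2k}(Ne^{\eta^{3/2}})^j/j!\le e^{CN\eta^{-1/4}}.$$

Condition on the overlaps of $B$. Evaluate $r_i$ from (4), with $A\cap B$ in place of $A$ and these overlaps held fixed. We compare the conditional law of the $b_i^\mu$ with the product law having the same means $m_\mu$.

On either half of the sites, the conditional law has density at most $C^{|B|}$ relative to the product law. Indeed, for each pattern the density is a binomial point probability for about $N/2$ trials, divided by the central one for $N$ trials.

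Under the product law, each of $\langle r\rangle$, $\langle sr\rangle$ and $x\cdot u$, with $x$ a unit vector on $B$, is an average of independent terms of bounded subgaussian norm. Treat the two halves separately and take $x$ in a net. Then $\langle r\rangle$, $\langle sr\rangle$ and $u\mathbf 1_B$ lie within $d$ of their product means, except with probability $C^ke^{-cNd^2}$.

An event on which $\ell_B(t)\le l$ is at most $e^{Nl}$ times more probable in the true network. Sum over $B$, over the $NT$ steps, and over the multiples $l$ of $1/N$ in $[0,CT]$. We obtain deviations with $d^2\le C((\ell_B)_++\eta^{-1/4})$, which is at most $C\Delta^2$ by (9).

It remains to compute the product means. By (10), $\max_\mu|m_\mu|\le C\Delta$, and also $|A|/N\le\Delta$. A sum of independent centred variables bounded by $\varepsilon$ is within Wasserstein distance $C\varepsilon$ of the Gaussian with the same variance [16]. Here that variance is $v(1-O(\Delta^2))$, and replacing it by $v$ changes bounded expectations by $O(\Delta^2)$. So the means of $r$, $sr$ and $r'$ are $R$, $S$ and $\chi$, up to $O(\Delta)$.

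Finally, a sign $b$ with mean $m_\mu$ satisfies

$$E[(b-m_\mu)F(b)]=\tfrac12(1-m_\mu^2)[F(1)-F(-1)].$$

Since $r''$ is bounded, this gives the mean of $u_\mu$ stated in (12).

### 2.5. A stability condition

We call the crosstalk *transient* up to a random time $\tau\le T$ if $Y(\tau)\to0$ in probability. Suppose that on an interval $I$

$$\inf\{K(m,v):m\in I,\ v\ge0\}>0. \tag{13}$$

We prove that the crosstalk is then transient up to the exit time of $m$ from $I$, capped at $T$.

Fix $|B|\le k$. The drift of $z_\mu$ is $-2(\langle r\rangle z_\mu+u_\mu)$. For the near members of $B$ we can write it as $-2(K_\mu z_\mu+e_\mu)$, where

$$K_\mu\ge c,\qquad \|e\|^2\le C\Delta^2+C\,\mathbf 1\{t\text{ is not regular}\}.$$

At a regular time with $\Delta$ below a small constant, this follows from (13) and from (12) applied to these members together with $A$. At other times take $K_\mu=\langle r\rangle$ and $e=u$, and use (7).

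From the first activation $\tau_\mu$ onward, let $\tilde z_\mu$ be $z_\mu(\tau_\mu)$ plus the integrated drift, and put $M_\mu=\sup|z_\mu-\tilde z_\mu|$. Azuma's inequality gives $P(M_\mu>x)\le2e^{-cx^2}$, conditionally on activation. Hence

$$W=N^{-1}\sum_{\tau_\mu\le T}(\eta+M_\mu)^2\,\mathbf 1\{M_\mu>\sqrt\eta/4\}$$

has mean at most $C\eta^5e^{-c\eta}$.

Set $a_\mu=\eta-\sqrt\eta/2$ if $M_\mu\le\sqrt\eta/4$, and $a_\mu=\eta+2M_\mu$ otherwise. Whenever $|\tilde z_\mu|>a_\mu$, the pattern is near and $z_\mu/\tilde z_\mu\in[\frac12,\frac32]$. Differentiating $(\tilde z_\mu^2-a_\mu^2)_+$ and integrating from $\tau_\mu$ gives

$$(\tilde z_\mu(t)^2-a_\mu^2)_++c\int z_\mu^2\,\mathbf 1_{|\tilde z_\mu|>a_\mu}\le2\eta^{3/2}+(z_\mu(0)^2-\eta^2)_++C\int e_\mu^2\,\mathbf 1_{\rm near}.$$

Sum over the activated members of $B$ and divide by $N$. Up to a constant factor and an additive $CW$, the left side dominates the bracket in (10). On the right, $k\eta^{3/2}/N=\eta^{-1/4}$, and the initial term summed over all patterns has mean $O(\eta^{-2})$. Thus, whp,

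$$Y(t)\le C\int_0^tY\,ds+C\eta^{-1/8}.$$

Gronwall's inequality gives $Y\le C\eta^{-1/8}$, as required.

## 3. Equations of state

Assume that the crosstalk is transient up to $\tau$. Since $v$ may fluctuate rapidly, we describe it by the measure $dt\,\delta_{v(t)}$. By (8), this measure, the path $m$ and the time $\tau$ are jointly tight. We write a limit point of the measure as $dt\,\nu_t(dv)$, and $\nu_t(F)$ for the integral of $F(m(t),\cdot)$.

The drift of $m$ is $-2\langle sr\rangle$, so (12) gives $\dot m=-2\nu_t(S)$. To constrain $\nu_t$ we use convex functionals, as in the theory of measure-valued solutions of conservation laws [17].

Let $\Phi$ be smooth and convex on $\mathbb R$, with $\Phi(0)=0$, bounded $\Phi'$ and $\Phi''$, and $\Phi'\ge0$ on some half-line $[\theta_0,\infty)$. Define

$$w(z)=\frac{\kappa}{\phi(z)}\int_0^z\phi\quad(0\le z\le\eta),\qquad w(z)=z\quad(z\ge\eta),$$

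where $\kappa=o(1)$ makes $w$ continuous. Below $\eta$ we have $w\le\eta\gamma$ and $w'-zw=\kappa$. Above $\eta$ we have $w'-zw=1-z^2$.

Let $j$ be a smooth even probability density supported in $[-\omega,\omega]$. By section 2.1, we can choose $\omega=\omega(\eta)$ so small that every smoothing error below is $o(1)$. For $z\ge0$ put

$$\varrho(z)=\frac1N\sum_\mu[j(z-z_\mu)+j(z+z_\mu)],\qquad D(z)=\eta^2\Big[\int_z^\infty\varrho-(n_0(z)-n_0(\eta))_+\Big],$$

and consider

$$H=\eta^{-2}\int_0^\infty w\,\Phi(D)\,dz .$$

**Size of $H$.** We have $\int_0^\eta w\le C$. Also $n_0\le C/(\eta\gamma)$ on $[0,\eta]$, so $\int_0^\eta w\sqrt{n_0}\le C\eta^{-1/2}$. At a regular time, $\int_\eta^\infty zn\,dz\le Y/2$. Together with (6) and $|\Phi(D)|\le C|D|$, these bounds show that $H=o(1)$ at all regular times before $\tau$.

**Drift of $H$.** Apply (5) to $\int_z^\infty\varrho$. The term containing $\Phi''$ is $O(1/N)$ at fixed $\eta$ and $\omega$. The drift of $H$ is therefore

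$$2\langle r\rangle\int_0^\infty w\Phi'(D)(-\varrho'-z\varrho)\,dz-2x\cdot u+o(1),$$

where $x_\mu=\int_0^\infty w\Phi'(D)[j(z-z_\mu)-j(z+z_\mu)]\,dz$. The vector $x$ is a function of the overlaps, and $\|x\|^2\le CU+o(1)$.

Since $n_0''+zn_0'=0$, we have $-\varrho'-z\varrho=\eta^{-2}(D''+zD')$ for $z\ne\eta$. By (1), $D'(\eta-)-D'(\eta+)=\lambda\eta$. Integrate by parts on both sides of $\eta$, and discard the term $-\eta^{-2}\int w\Phi''D'^2\le0$. The remaining integral over $[0,\eta]$ equals $\kappa\eta^{-2}[\Phi(D(0))-\Phi(D(\eta))]=o(1)(1+U)$. So the drift is at most

$$2\langle r\rangle\Big[\lambda\Phi'(D(\eta))-\int_\eta^\infty(z^2-1)\Phi'(D)\varrho\,dz\Big]-2x\cdot u+o(1)(1+U). \tag{14}$$

**Regular times.** Here $\int_\eta^\infty(z^2-\eta^2)\varrho\le Y+o(1)=o(1)$, so $D(\eta)=v+o(1)$. Moreover $\int_\eta^\infty\eta^2\Phi'(D)\varrho=\Phi(D(\eta))$. Hence the integral in (14) and the sum $N^{-1}\sum_{\mu\in A}x_\mu z_\mu$ both equal $\Phi(v)+o(1)$.

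Let $B$ consist of $A$ and the patterns with $\gamma(z_\mu)\ge\eta^{-1/12}$. All of them are near. Since $g\ge\eta^{15/8}$ on $B$, we have $|B|\le k$. Outside $B$, the squared norm of $x$ is at most $C\eta^{-1/24}U+o(1)$. Using (12) on $B$ and (7) outside it,

$$x\cdot u=\chi\Phi(v)+o(1)(1+U).$$

Thus (14) becomes $2[\lambda\Phi'(v)R-\Phi(v)K]+o(1)(1+U)$.

**Other times.** The part of $[\eta,\infty)$ where $\Phi'(D)<0$ has $\varrho$-mass at most $\theta_0/\eta^2\le k/N$. By (10), it contributes at most $C(\theta_0+Y)+o(1)$ to (14). With (7), the drift is at most $C(1+\sqrt U)+o(1)U$. By (8) and the Cauchy–Schwarz inequality, the integral of this bound over the non-regular times is $o(1)$.

Now integrate the drift between any two regular times. The function $\Phi K-\lambda\Phi'R$ is continuous. It is also bounded below, because $K$ is bounded and $K\ge\rho-v^{-1/2}$. We may therefore pass to the limit, and obtain for almost every $t<\tau$

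$$\nu_t(\Phi K-\lambda\Phi'R)\le0. \tag{15}$$

The choice $\Phi=v$ gives $\nu_t(G)\le\lambda\nu_t(R)$. Smooth versions of $-\min(v,\theta)$, with $\theta\to\infty$, give the reverse inequality. Taking also smooth versions of $(v-\theta)_+$, we arrive at the equations of state.

**Theorem 1.** *Let the crosstalk be transient up to $\tau$. In every limit point, almost surely and for almost every $t<\tau$, the measure $\nu=\nu_t$ satisfies*

$$\dot m=2\nu(R)-4\nu(R_+), \tag{16}$$

$$\nu(G)=\lambda\,\nu(R), \tag{17}$$

$$\nu\big([(1-\theta/v)G-\lambda R]\,\mathbf 1_{v>\theta}\big)\le0\qquad\text{for all }\theta>0. \tag{18}$$

To use these equations we need some bounds that hold for every odd $f$ with $|f|\le1$. Let $0\le m\le1$. Then, with an absolute constant $C$,

$$G\le3(1+v)R,\qquad R_-\le2q(1+e^{2+4/v})R_+, \tag{19}$$

$$R\ge0.3\,q,\qquad G\le R_++C\sqrt v\,R\qquad\text{for }v\le1. \tag{20}$$

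To see this, put $P_\pm=Er(\pm m+y)$ and $t=(m+v)/\sqrt v$. Since $r(x)+r(-x)=1$, and $m+y$ has larger density at $|x|$ than at $-|x|$,

$$P_+\ge P(y<-m)=P(Z>t).$$

Under any weight in $[0,1]$ with mean at least $P(Z>t)$, the weighted mean of $Z$ is at most $E[Z\mid Z>t]\le t+1$. As $R\ge P_+/2\ge P(Z>t+1)$, we get $G/R\le v+\sqrt v(t+2)\le3(1+v)$. On $[-2m,\infty)$ the density of $-m+y$ is at most $e^{2+4/v}$ times that of $m+y$. Its remaining mass is $P(y<-m)\le P_+$. This proves (19).

Next, $P_++P_-=1+Er(m+y)-Er(m-y)\ge2P(Z>\sqrt v)$, which gives $R\ge0.3q$ for $v\le1$. The parts of $G$ with $s=1$ and $s=-1$ are at most $(1+2v+\sqrt v)R_+$ and $qE|y|$ respectively. This proves (20).

Finally, fix $0<\varepsilon<1$ and average (18) over $\ln\theta$ uniform on $[\ln\varepsilon-6/\varepsilon,\ \ln\varepsilon]$. The function $\zeta(v)=P(\theta<v)$ vanishes near zero and equals 1 for $v\ge\varepsilon$. Also $E[\theta/v;\theta<v]\le(\varepsilon/6)\min(1,\varepsilon/v)$. By (17) and (19),

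$$\nu\big((1-\zeta)(\lambda R-G)\big)=\nu\big(\zeta(G-\lambda R)\big)\le\varepsilon\,\nu(R). \tag{21}$$

If $q$ is small in terms of $\varepsilon$ alone, (19) also gives

$$\zeta R_+\ge(1-\varepsilon)\,\zeta R. \tag{22}$$

## 4. Retrieval phase diagram

Let $1<a<2$, and take

$$f_\beta(h)=(1-1/\beta)\,[\tanh\beta h-\tanh\beta(h-a)-\tanh\beta(h+a)]. \tag{23}$$

This is the function of [11], with a prefactor that ensures $\sup|f_\beta|<1$. The bracket is the stepwise function convolved with an even unimodal density, and $f_\beta$ tends to the stepwise function as $\beta\to\infty$.

**Stability.** Let $a/2\le m\le1$. For the stepwise function, $r(x)=\mathbf 1\{-a<x<0\}+\mathbf 1\{x>a\}$, so $r(m+y)\ge r(m-y)$ for $y>0$. This inequality survives convolution with an even unimodal density. By oddness it also holds with $-m$ in place of $m$.

The density of $y$ at $-x$ is $e^{-2x}$ times its density at $x$. Hence

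$$E[y\,r(\pm m+y)]\ge E[y(1-e^{-2y})\,r(\pm m+y);\,y>0]\ge\rho v. \tag{24}$$

So $K\ge\rho$ on $[a/2,1]$. By section 2.5, Theorem 1 applies without further assumption while $m$ stays in this interval.

**Removing the noise.** The points $\pm m$ stay at a positive distance from $0$ and $\pm a$. So the densities of $\pm m+y$ near the three jumps are bounded uniformly in $v$. Replacing $f_\beta$ by the stepwise function therefore changes $R_\pm$ and $G$ by at most $o_\beta(1)(1+v)$, where $o_\beta(1)\to0$ as $\beta\to\infty$.

For the stepwise function $G\ge v-3$, so (17) bounds $\nu(v)$ uniformly in large $\beta$. We may thus use the stepwise function in (16), (17) and (21). The additive errors $o_\beta(1)$ do not depend on $T$, and we suppress them in the next calculation.

Three properties of the stepwise function are needed. First, $R\ge0.3q$ for every $v$, by (20) and because $R_+\ge1/4$ when $v\ge1$. Second,

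$$G\ge y_0R_+,\qquad y_0=\min(a-m,\ m\tanh m). \tag{25}$$

Indeed, the part of $G$ with $s=-1$ is non-negative by (24), and

$$E[(y-y_0)r(m+y)]=E[y-y_0;\,y>a-m]-E[(y+y_0)e^{-2y};\,m<y<m+a].$$

This is non-negative, because $y-y_0\ge(y+y_0)e^{-2y}$ is equivalent to $y\tanh y\ge y_0$.

Third, let $m$ be near 1. The point of $\{y:r(m+y)=1\}$ closest to zero is then $a-m$, and for small $v$ the Gaussian weight on this set concentrates there. The part of $G$ with $s=-1$ is $O(\sqrt v)R$. Hence

$$|G-(a-1)R_+|\le\varepsilon'R\qquad(v\le\varepsilon), \tag{26}$$

where $\varepsilon'\to0$ as $\varepsilon\to0$ and $m\to1$.

**Below the boundary.** Let $\lambda<(a-1)/2$. Choose $\varepsilon$ small, and then $m$ close to 1, so that $y_0$ exceeds $\lambda$ by a fixed amount. By (21), (22) and (25),

$$y_0(1-\varepsilon)\,\nu(\zeta R)\le\nu(\zeta G)\le\lambda\,\nu(\zeta R)+\varepsilon\,\nu(R).$$

So $\nu(\zeta R)$ and $\nu(\zeta G)$ are both $O(\varepsilon)\nu(R)$. Equations (17) and (26) now give

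$$\nu(R_+)=\Big[\frac{\lambda}{a-1}+O(\varepsilon+\varepsilon')\Big]\nu(R). \tag{27}$$

The bracket is less than $1/2$. By (16) and $R\ge0.3q$, we obtain $\dot m\ge c(1-m)-o_\beta(1)$ on an interval $[m_*,1]$, with $c$ independent of $\beta$. For $m_0>m_*$ and large $\beta$, the overlap therefore never leaves this interval. Wherever $y_0>2\lambda$, the same differential inequality follows directly from (17) and (25).

**Above the boundary.** Let $\lambda>(a-1)/2$. By (21) and (26),

$$\lambda\,\nu((1-\zeta)R)\le(a-1)\,\nu((1-\zeta)R_+)+(\varepsilon+\varepsilon')\,\nu(R).$$

Combined with (22), this gives

$$\nu(R_+)\ge\Big[\min\Big(1,\frac{\lambda}{a-1}\Big)-O(\varepsilon+\varepsilon')\Big]\nu(R).$$

The bracket now exceeds $1/2$, so $\dot m\le-c(1-m)+o_\beta(1)$ on an interval $[m_*,1]$. Integrating the two differential inequalities proves our main result.

**Theorem 2.** *Let $1<a<2$, $f=f_\beta$ and $\lambda\ne(a-1)/2$. There are $m_*<1$ and $c>0$, depending only on $a$ and $\lambda$, with the following properties.*

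*(i) Suppose $\lambda<(a-1)/2$. Given $m_0>m_*$ and $\delta>0$, for all sufficiently large $\beta$ and every $T$, whp*

$$m(t)\ge1-(1-m_0)e^{-ct}-\delta\qquad(0\le t\le T).$$

*Any $m_*\in[a/2,1)$ with $m_*\tanh m_*>2\lambda$ may be used, with a corresponding $c$.*

*(ii) Suppose $\lambda>(a-1)/2$. Given $m_0\in(m_*,1)$, there is a $T$ such that, for all sufficiently large $\beta$, whp the overlap falls to $m_*$ before time $T$.*

By (1), the boundary $\lambda=(a-1)/2$ is the capacity (2).

## 5. Extension to a general transfer function

Let $f$ be any function allowed in section 2, and suppose that the crosstalk is transient. Replace (26) by the general bound (20). Then (21) and (22) give

$$\nu(R_+)\ge[\min(1,\lambda)-C\sqrt\varepsilon\,]\,\nu(R)$$

whenever $q$ is small in terms of $\varepsilon$. Neither this smallness condition nor $C$ depends on $f$. If $\lambda>1/2$, we can choose $\varepsilon$ so that the bracket exceeds $1/2$, and (16) gives $\dot m<0$.

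Suppose next that $f$ is non-decreasing. Then $\chi\le0$, so $K\le R$. Subtracting (18) from (17) gives

$$\lambda\,\nu(R\mathbf 1_{v\le\theta})\le\nu(\min(v,\theta)K)\le\theta\,\nu(R).$$

With $\theta=\lambda/4$, at least three quarters of $\nu(R)$ comes from $v>\lambda/4$. If $q\le e^{-4-16/\lambda}$, then (19) gives $R_-\le R_+/3$ in that range. Hence $\nu(R_+)\ge\frac9{16}\nu(R)$, and again $\dot m<0$. Since $\nu(R)\ge\rho$, we have proved the following.

**Theorem 3.** *For every $\lambda>1/2$ there is $q_*>0$, independent of $f$, with the following property. While the crosstalk is transient, the limiting error fraction increases, at a rate bounded away from zero, whenever it is below $q_*$. If $f$ is non-decreasing, the same holds for every $\lambda>0$, with $q_*=e^{-4-16/\lambda}$.*

Among networks with transient crosstalk, the optimal reduced load for retrieval with vanishing error is therefore exactly $1/2$. The stepwise function approaches it as $a\uparrow2$. A monotonic network of this kind can sustain a small error fraction $\delta$ only if $\lambda\le16/(\ln(1/\delta)-4)$.

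## 6. Discussion

We have determined the boundary of retrieval with vanishing error for the asynchronous non-monotonic network of [11] at large threshold. The mechanism is the sum rule (17): averaged over flips, the crosstalk field along the flipping neuron equals $\lambda$. Corrections occur at $y\approx0$, whereas the reversed branch of the transfer function makes errors at $y\approx a-1$. A fraction $\lambda/(a-1)$ of the flips are thus errors, and retrieval succeeds when this fraction is below one half.

In the retrieval phase the total flip rate tends to zero with $q$ and the noise. Since $R$ is bounded below when $v$ is bounded away from zero, the measure $\nu$ concentrates at $v=0$. This is a dynamical counterpart of the super-retrieval predicted in [5].

The mean-field equations of [9, 11] miss this effect because they take the spurious overlaps to be Gaussian. In a retrieval solution of those equations the variance of $z_\mu$ is $1+O(1/\alpha)$, so the crosstalk tends to $\lambda$. For any odd $f$ with $|f|\le1$, the overlap would then satisfy

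$$m=Ef(m+\sqrt\lambda Z)\le\operatorname{erf}\big(m/\sqrt{2\lambda}\big).$$

For $\lambda$ near $1/2$ this forces $m<0.62$, and it gives non-monotonic neurons no advantage. Theorem 2 shows that the actual overlap at such a load can be arbitrarily close to 1.

The results have three limits. They are asymptotic in $\eta$, so they do not change the estimates for plain Hebbian couplings at $\eta=0$. The time $T$ is arbitrary but is fixed before $\eta\to\infty$, and the noise is removed last, so we make no claim about infinite times at a fixed threshold. Finally, Theorem 2 is unconditional, but Theorem 3 does not cover states in which spurious patterns remain switched on for macroscopic times. Such states may occur when (13) fails, in particular for steep monotonic functions, and their dynamics remains open.
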